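\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\q}{\mathbf q}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Optimal polarized partition relations]{Forcing the Optimal Polarized Partition Relations\\ Between a Cardinal and its Powerset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from GCH, we give a cofinality preserving forcing which makes $2^\lambda$ as large as desired and makes $((\chi^{+n})_\sigma)\to((\chi)_\sigma)^{((1)_n)}_\chi$ hold for every finite $n\ge2$, every $\sigma$ with $n\le\sigma<\lambda$, and every $\chi=\chi^\sigma\ge\lambda$, regular or singular. Neither the bound $\chi^{+n}$ nor the range of $\sigma$ can be improved. This gives the sharp form of the main theorem stated by Shelah and Stanley in \cite{608}. The forcing is new.
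\end{abstract}
\maketitle

\section*{\S0. Introduction}

Shelah \cite[\S1]{276} showed that $2^\lambda$ can be made large while a positive polarized relation for pairs holds at one prescribed place above $\lambda$. Shelah and Stanley \cite{608} sought such relations at many places at once, in any finite dimension $n$ and with $\sigma<\lambda$ blocks. Their main theorem concerns the relation
\[ ((\tau)_\sigma)\to((\kappa)_\sigma)^{((1)_n)}_\chi, \tag{$*$} \]
which is explained in Remark 1. It is stated for $\kappa\le\kappa_1\le\chi=\chi^\sigma<\tau\le\kappa_2$, where $\kappa_1,\kappa_2$ are successive members of a set $K$ of regular cardinals chosen in advance. It assumes that $\tau\to(\kappa)^{m(n)}_\chi$ in the ground model, for a sufficiently large $m(n)$. The cases $\kappa=\kappa_1$ and $\sigma=\lambda$ are raised there as questions. There is also a difficulty with the forcing itself; see Remark 3.

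Under GCH, the Erd\H os--Rado theorem gives $(*)$ with $\kappa=\chi$ and $\tau=\chi^{+n}$, and no smaller $\tau$ works in any model. We show that all of these instances together are compatible with any value of $2^\lambda$. Our assumption on the ground model $V$ is
\begin{itemize}
\item[(A)] GCH holds, $\lambda$ is regular, and $\mu$ is a cardinal with $\cf\mu>\lambda$.
\end{itemize}
The cardinals in the partition relation are subject only to
\begin{itemize}
\item[(B)] $2\le n<\omega$ and $n\le\sigma<\lambda\le\chi=\chi^\sigma$.
\end{itemize}

\head{Theorem.} \emph{Assume \textup{(A)}. There is a $\lambda$-complete forcing $\Q$, of power $\mu$ if $\mu$ is regular, such that the following hold in $V^{\Q}$.
\begin{itemize}
\item[(a)] Cofinalities and cardinals are as in $V$, and $2^\lambda=\mu$.
\item[(b)] For every cardinal $\chi\ge\lambda$, every set of ordinals of power $\chi^+$ has a subset of power $\chi$ which lies in $V$.
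\item[(c)] For all $n,\sigma,\chi$ as in \textup{(B)},
\[ ((\chi^{+n})_\sigma)\to((\chi)_\sigma)^{((1)_n)}_\chi. \]
\item[(d)] If $\lambda\le\chi_1<\dots<\chi_n$, then every function from $\chi_1^+\times\dots\times\chi_n^+$ to $\chi_1$ is constant on a product $Y_1\times\dots\times Y_n$ with $|Y_j|=\chi_j$ for $j<n$ and $|Y_n|=\chi_n^+$.
\end{itemize}}

\head{Remarks.}
\begin{enumerate}
\item The symbol $(*)$ means the following. Let $X_k$ $(k<\sigma)$ be disjoint sets of power $\tau$. Color with $\chi$ colors the $n$-element subsets of their union which meet each $X_k$ at most once. Then there are $Y_k\se X_k$ of power $\kappa$ such that, for all $k_1<\dots<k_n$, the coloring is constant on $Y_{k_1}\times\dots\times Y_{k_n}$. The constant must of course be allowed to depend on $k_1,\dots,k_n$.

\item Item (c) is sharp. In ZFC, $(*)$ fails already for $\kappa=2$ if $\tau<\chi^{+n}$, or if $\sigma\ge\lambda$ and $\tau\le2^\lambda$; see (2.6). So in $V^{\Q}$, given (B) and $2\le\kappa\le\chi$, the relation $(*)$ holds \emph{if and only if} $\tau\ge\chi^{+n}$. In particular the case $\kappa=\kappa_1$ of \cite{608} is consistent, and the case $\sigma=\lambda$ is refutable for $\tau\le2^\lambda$. Taking $\lambda=\omega$, the continuum can be arbitrarily large while (c) holds for all infinite $\chi$ and all finite $\sigma\ge n$.

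\item Shelah notes in the introduction of \cite{918} that there are problems in \cite{608}. We identify one in (2.6): the forcing $\Q_K$, as defined in the arXiv version of \cite{608}, does not force $(*)$ when $\kappa>\lambda$ and $\tau<\kappa_2<\mu$. Thus a different forcing is needed even for the relations stated there. We use no result of \cite{608} or \cite{918}.

\item The closest other results known to us are these. The paper \cite{918} treats pairs. Its main partition result is the consistency, with a large continuum, of the half-graph relations $\chi^{++}\to(\chi,(\chi;\chi)_\chi)^2$ for many regular $\chi$ at once. Lambie-Hanson \cite[Theorem 5.4]{LH} obtains the bound $\aleph_n$ for $\chi=\aleph_0$ and $\sigma=n$, after adding Cohen reals to a model of GCH. Shelah \cite{1258} obtains a square bracket relation for pairs at a prescribed place below the continuum. Item (b) gives the stick principle at every successor cardinal above $\lambda$. For $\chi=\aleph_0$, such models with a large continuum are due to Baumgartner \cite{Ba} and to Fuchino, Shelah and Soukup \cite{FSS}. We know of no earlier model with a large continuum in which it holds at all successor cardinals.

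\item Several ideas are borrowed. Bounding the number of coordinates at which a condition may grow, and the fusion in (1.9), come from \cite{276}, \cite{608} and the pseudo-products of \cite{FSS}. Copying conditions along isomorphisms is the method of \cite[\S2]{608}. The reflection in (2.3) is the end-homogeneity argument of Erd\H os and Rado, and the counting which derives (d) from (b) is the classical GCH argument. The main new point is that our bounds on growth are local, and are chosen by the conditions themselves.

\item As in \cite{608}, we assume $\chi^\sigma=\chi$ and allow only one point from each block. If $\chi^\sigma>\chi$, then (c) applied to $\chi^+$ gives the bound $\chi^{+(n+1)}$; we do not know whether $\chi^{+n}$ suffices. We do not treat half graphs, and we claim no optimality when there are fewer colors than $\kappa$.

\item We write $p\le q$ when $q$ is the stronger condition. \emph{Open} means upward closed. Both $\lambda$-complete forcings and $\nu$-complete ideals refer to families of size strictly less than the cardinal named, and ideals may be improper.
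\end{enumerate}

\section*{\S1. The forcing}

A condition will assign a Cohen condition to each coordinate, and will promise, of certain sets $S$, that it changes at fewer than $|S|$ points of $S$. Making a new promise counts as a change.

\head{(1.1) Context and Preliminaries.} Assume (A). Let $R$ be the class of regular cardinals $\ge\lambda$. Until (2.6), the letters $\kappa,\nu,\rho$ denote members of $R$.

A \emph{$\nu$-ideal} on a set $W$ is a family of the form
\[ \{S\se W: S\text{ meets fewer than $\nu$ classes of }E\}, \]
where $E$ is an equivalence relation on $W$ whose classes have power $\le\nu$. We say that $E$ \emph{presents} it. A $\nu$-ideal is $\nu$-complete, contains all subsets of $W$ of power $<\nu$, and consists of sets of power $\le\nu$. Its trace on a subset of $W$ is again a $\nu$-ideal. The \emph{join} of a family of equivalence relations is the least equivalence relation including them all. The join of at most $\nu$ relations with classes of power $\le\nu$ has classes of power $\le\nu$. We shall need:
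\begin{itemize}
\item[$(\dagger)$] The $\nu$-complete ideal generated by at most $\nu$ many $\nu$-ideals on $W$ is a $\nu$-ideal.
\end{itemize}
To see this, take presenting relations and a class of their join. List the classes of the given relations which lie inside it as $(S_\alpha:\alpha<\nu)$, allowing repetitions, and replace $S_\alpha$ by $S_\alpha\sm\bigcup_{\beta<\alpha}S_\beta$. Do this in each class of the join. Every new piece lies in an old class, and every old class is covered by fewer than $\nu$ new pieces. So the new partition presents the generated ideal.

\head{(1.2) Definition.} A \emph{condition} $p$ consists of a set $\dom p$, a function $f^p:\dom p\to{}^{<\lambda}2$, and a $\nu$-ideal $I^p_\nu$ on $\dom p$ for each $\nu\in R$. (For $\nu>|\dom p|$ this is the full power set, and is not recorded.) The condition $p\rest A$ is obtained by restricting $f^p$ and all the ideals to $A\cap\dom p$. We say that $p$ and $q$ \emph{agree on} $A$ if $p\rest A=q\rest A$. Put $p\le q$ iff:
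\begin{itemize}
\item[(a)] $\dom p\se\dom q$, $f^p(x)\se f^q(x)$ for $x\in\dom p$, and $I^p_\nu\se I^q_\nu$ for all $\nu$;
\item[(b)] for every $\nu$ and $S\in I^p_\nu$, there is an \emph{exceptional set} $C\se S$ of power $<\nu$ such that $p$ and $q$ agree on $S\sm C$.
\end{itemize}
Let $\Q(W)$ be the set of conditions with domain $W$. The forcing of the Theorem is $\Q(\mu)$, or the part of it above one condition; see (1.11).

\head{(1.3) Definition.}
\begin{itemize}
\item[(a)] Let the conditions $p_j$ have disjoint domains. Their \emph{sum} $\bigoplus_jp_j$ has the function $\bigcup_jf^{p_j}$. Its $\nu$-ideal consists of the sets $S$ which meet fewer than $\nu$ of the domains and satisfy $S\cap\dom p_j\in I^{p_j}_\nu$ for all $j$. It is presented by the union of presenting relations.
\item[(b)] If $\dom a\se\dom p$, then $p[a]=a\oplus p\rest(\dom p\sm\dom a)$. We call $a$ a \emph{$\kappa$-patch for} $p$ if, in addition, $|\dom a|<\kappa$ and $p\rest\dom a\le a$.
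\item[(c)] If $|\dom p|\le\kappa$, then $\fr_\kappa(p)$, the \emph{freezing} of $p$, is obtained by replacing $I^p_\kappa$ by the power set of $\dom p$.
\item[(d)] An equivalence relation $E$ on $\dom p$ \emph{separates $p$ up to $\kappa$} if, for each $\nu\le\kappa$, every member of $I^p_\nu$ meets fewer than $\nu$ classes of $E$.
\end{itemize}
An injection $\pi$ defined on $\dom p$ carries $p$ to a condition $\pi(p)$. All of our notions are invariant under this operation.

\head{(1.4) Proposition.} \emph{
\begin{itemize}
\item[(a)] $\le$ is a partial order, $p\rest A\le p$, and $p\le q$ implies $p\rest A\le q\rest A$.
\item[(b)] Sums commute with restriction. If $p_j\le q_j$ and the $q_j$ have disjoint domains, then $\bigoplus p_j\le\bigoplus q_j$.
\item[(c)] A condition is the sum of its restrictions to the pieces of any finite partition. Hence equality and order can be checked piece by piece, and two conditions are compatible iff their restrictions to the intersection of their domains are. If $E$ separates $p$ up to $\kappa$ and $|S|\le\kappa$, then $p\rest S$ is the sum of its restrictions to the classes of $E$.
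\item[(d)] Let $|\dom p|\le\kappa$. Then $p\le\fr_\kappa(p)$, and the two agree on every set of power $<\kappa$. The extensions of $\fr_\kappa(p)$ with the same domain are exactly the $\fr_\kappa(p)[a]$, for $a$ a $\kappa$-patch for $p$.
\item[(e)] If $|W|\le\kappa$, there are at most $\kappa$ conditions whose domain is a subset of $W$ of power $<\kappa$.
\end{itemize}}

\begin{proof}
For transitivity in (a), take the union of two exceptional sets; the rest of (a) is clear. In (b), a member of the $\nu$-ideal of $\bigoplus p_j$ meets fewer than $\nu$ of the domains. The union of the exceptional sets for its traces is an exceptional set for it.

For (c), suppose that for each $\nu$ every member of $I^p_\nu$ meets fewer than $\nu$ pieces of a given partition. Then, by $\nu$-completeness, $p$ is the sum of its restrictions to the pieces. Both situations in (c) are of this kind, and the consequences follow from (b).

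For (d), let $S\in I^p_\nu$. If $\nu\le\kappa$, then all subsets of $S$ are already in $I^p_\kappa$, so freezing changes nothing on $S$. If $\nu>\kappa$, then $S$ is its own exceptional set. The last sentence follows from (c) and from (1.2)(b) applied to $S=\dom p$.

Finally, a set of power $<\lambda$ carries at most $\lambda$ conditions, and a set of power $\theta\ge\lambda$ carries at most $2^\theta$. So (e) follows from GCH.
\end{proof}

Note that if two $\kappa$-patches for $p$ have a common extension, then its restriction to the union of their domains is a $\kappa$-patch for $p$ extending both.

\head{(1.5) Proposition.} \emph{Let $(q_\xi:\xi<\delta)$ be increasing in $\Q(W)$, with $\delta$ a limit ordinal. Let $f^q(x)=\bigcup_\xi f^{q_\xi}(x)$, and let $I^q_\nu$ be the $\nu$-complete ideal generated by the $I^{q_\xi}_\nu$. Then $q$ is a condition and an upper bound in each of the following cases.
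\begin{itemize}
\item[(a)] $\delta<\lambda$.
\item[(b)] $\delta\le\kappa$, and there is an $E$ which separates every $q_\xi$ up to $\kappa$ and is such that $q_\xi\rest B$ is eventually constant for each $E$-class $B$.
\end{itemize}
In case \textup{(b)}, $E$ separates $q$ up to $\kappa$, and $q\rest B$ is the eventual value of $q_\xi\rest B$.}

\begin{proof}
Call $\nu$ \emph{low} if we are in case (b) and $\nu\le\kappa$. Otherwise call it \emph{high}; then $\delta<\nu$. The values of $f^q$ lie in ${}^{<\lambda}2$. For high $\nu$, $I^q_\nu$ is a $\nu$-ideal by $(\dagger)$. For low $\nu$, a set belongs to $I^q_\nu$ iff it meets fewer than $\nu$ classes of $E$ and its trace on each class belongs to $I^{q_\xi}_\nu$ for large $\xi$. So $I^q_\nu$ is the $\nu$-ideal of the sum of the eventual values. Thus $q$ is a condition, and the last sentence of the Proposition holds.

Fix $\xi$ and $S\in I^{q_\xi}_\nu$. It suffices to find $C$ of power $<\nu$ such that all $q_\eta$ with $\eta>\xi$ agree with $q_\xi$ on $S\sm C$, since then $q$ does too. If $\nu$ is high, take the union of exceptional sets for all $\eta$.

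If $\nu$ is low, then $S$ meets fewer than $\nu$ classes $B$. For each of them choose $\eta_B\ge\xi$ beyond which $q_\eta\rest B$ is constant, and an exceptional set $C_B$ for $S\cap B$ between $q_\xi$ and $q_{\eta_B}$. By (1.2)(a), all $q_\eta$ with $\eta>\xi$ agree with $q_\xi$ on $(S\cap B)\sm C_B$. By (1.4)(c), $C=\bigcup_BC_B$ is as required.
\end{proof}

To arrange case (b), we give each coordinate a label which must drop whenever the condition changes on its class. A label can drop only finitely often. We write $\{\ell<\nu\}$ for $\{x:\ell(x)<\nu\}$, and so on.

\head{(1.6) Definition.} A \emph{$\kappa$-frame} on $W$ is a triple $\q=(q,\ell,E)$, where $q\in\Q(W)$, $\ell:W\to R\sm\kappa$, and $E$ is an equivalence relation on $W$, such that:
\begin{itemize}
\item[(1)] for each $\nu>\kappa$, $|\{\ell<\nu\}|<\nu$ and $\{\ell=\nu\}\in I^q_\nu$;
\item[(2)] the classes of $E$ have power $\le\kappa$, $\ell$ is constant on each of them, and $E$ separates $q$ up to $\kappa$.
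\end{itemize}
The \emph{active set} is $A(\q)=\{\ell=\kappa\}$. It has power $\le\kappa$.

Put $\q\preceq\q'$ iff $q\le q'$, $\ell'\le\ell$ pointwise, $E\se E'$, and whenever $\ell'(x)=\ell(x)$, the $E$-class of $x$ is also an $E'$-class and $q,q'$ agree on it.

\head{(1.7) Lemma.} \emph{Let $\ell:C\to R\sm\kappa^+$ satisfy $|\{\ell\le\nu\}|<\nu$ for all $\nu>\kappa$. Then there is $h:C\to R\sm\kappa$ such that $h<\ell$ pointwise and $|\{h<\nu\}|<\nu$ for all $\nu>\kappa$.}

\begin{proof}
We use induction on $\theta=|C|$, for all $\kappa$ at once. If $\theta\le\kappa$, let $h$ be constantly $\kappa$. Otherwise let $\kappa'=\max(\kappa^+,\cf\theta)\le\theta$. The set $C_0=\{\ell\le\kappa'\}$ has power $<\theta$, so the induction hypothesis for $\kappa$ defines $h$ on $C_0$. Split $C\sm C_0$ into at most $\kappa'$ sets of power $<\theta$, and define $h$ on each by the induction hypothesis for $\kappa'$. If $\kappa<\nu\le\kappa'$, then $\{h<\nu\}\se C_0$, and it has power $<\nu$. If $\nu>\kappa'$, it is a union of at most $\kappa'$ sets of power $<\nu$.
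\end{proof}

\head{(1.8) Proposition.} \emph{The following hold for $\kappa$-frames on $W$.
\begin{itemize}
\item[(a)] If $p\in\Q(W)$ and $B\in[W]^{\le\kappa}$, there is a frame with first entry $p$ whose active set includes $B$.
\item[(b)] $\preceq$ is transitive. If $\q\preceq\q'$, then $A(\q)\se A(\q')$, and $q,q'$ agree on $A(\q)$.
\item[(c)] If $q\le r\in\Q(W)$ and $r$ agrees with $q$ on $A(\q)$, there is $\q'\succeq\q$ with $r\le q'$.
\item[(d)] Every $\preceq$-increasing sequence of limit length $\le\kappa$ has an upper bound whose active set is the union of the active sets.
\end{itemize}}

\begin{proof}
For (a), let $E$ be the join of relations presenting the $I^p_\nu$, $\nu\le\kappa$. Give the label $\kappa$ to the classes which meet $B$, and one label larger than $\kappa$ and $|W|$ to all the others. For (b), transitivity is clear. Labels on $A(\q)$ cannot drop, so the rest follows from (1.4)(c).

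For (c), choose for each $\nu>\kappa$ an exceptional set $C_\nu$ for $\{\ell=\nu\}$ between $q$ and $r$, and let $C=\bigcup_\nu C_\nu$. By (1.6)(1), Lemma (1.7) applies to $\ell\rest C$. Extend the resulting $h$ to $W$ by letting $h=\ell$ off $C$. Let $E^*$ be the join of $E$ and relations presenting the $I^r_\nu$, $\nu\le\kappa$. Let $\ell'(x)$ be the least value of $h$ on the $E^*$-class of $x$. These classes have power $\le\kappa$, so $|\{\ell'<\nu\}|<\nu$ for all $\nu>\kappa$.

The set $T=\{x:\ell'(x)=\ell(x)\}$ is a union of $E$-classes and is disjoint from $C$. If $B$ is an $E^*$-class, then $\ell$ is constant on $B\cap T$. Hence
\[ q\text{ and }r\text{ agree on }B\cap T. \tag{$\ddagger$} \]
Let the classes of $E'$ be the $E$-classes inside $T$ together with the nonempty sets $B\sm T$. Then $E\se E'\se E^*$. Also, $E'$ separates $r$ up to $\kappa$. Indeed, if $\nu\le\kappa$ and $S\in I^r_\nu$, then $S$ meets fewer than $\nu$ of the classes $B$. By $(\ddagger)$, each $S\cap B\cap T$ lies in $I^q_\nu$, and so meets fewer than $\nu$ classes of $E$.

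Obtain $q'$ from $r$ by replacing $I^r_\nu$, for each $\nu>\kappa$, by the ideal generated by $I^r_\nu$ and $\{\ell'=\nu\}$. This is a $\nu$-ideal by $(\dagger)$. To see that $r\le q'$, let $S\in I^r_\nu$. On $S\sm\{\ell'<\nu\}$ the ideals of index $\ge\nu$ are already full, and those of smaller index have not changed. So $S\cap\{\ell'<\nu\}$ is an exceptional set. Finally, $q'$ and $r$ agree on all sets of power $\le\kappa$. With $(\ddagger)$, this shows that $\q'=(q',\ell',E')$ is a frame and $\q\preceq\q'$.

For (d), let the sequence be $(q_\xi,\ell_\xi,E_\xi)$, $\xi<\delta$. Put $\ell=\min_\xi\ell_\xi$ and $E=\bigcup_\xi E_\xi$. If $\ell_\xi(x)=\ell(x)$, then from stage $\xi$ on, the class of $x$, its label, and the condition on it do not change. So (1.5)(b) applies and gives an upper bound $q$ of the $q_\xi$. It also gives (1.6)(2) for $(q,\ell,E)$, and the last clause in the definition of $\preceq$. Clause (1.6)(1) holds because $\delta<\nu$ for $\nu>\kappa$, while $\{\ell<\nu\}=\bigcup_\xi\{\ell_\xi<\nu\}$ and $\{\ell=\nu\}\se\bigcup_\xi\{\ell_\xi=\nu\}$.
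\end{proof}

\head{(1.9) Lemma.} \emph{Let $\kappa<\rho$, and let $D^i_\alpha\se\Q(W)$ be open for $i<\kappa$ and $\alpha<\rho$. Let $p\in\Q(W)$ and $B\in[W]^{<\kappa}$. Then there are $q\ge p$ in $\Q(W)$ agreeing with $p$ on $B$, a set $A\in I^q_\kappa$, and $\gamma<\rho$ with the following property. If $q\le r\in D^i_\alpha$ and $\alpha\ge\gamma$, then there is a $\kappa$-patch $a$ for $q\rest A$ such that $q[a]\le r$ and $q[a]\in D^i_\beta$ for at least $\kappa$ many $\beta$.}

\begin{proof}
We build increasing $\kappa$-frames $\q_\xi$ $(\xi\le\kappa)$ with active sets $A_\xi$. We start with $q_0=p$ and $B\se A_0$, and use (1.8)(d) at limits. Let $A=A_\kappa=\bigcup_{\xi<\kappa}A_\xi$. By (1.4)(e) and the usual bookkeeping, we can arrange that each pair $(a,i)$, where $i<\kappa$ and $a$ is a condition with domain in $[A]^{<\kappa}$, is considered at $\kappa$ many stages $\xi$ with $\dom a\se A_\xi$.

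When $(a,i)$ is considered at stage $\xi$, we look for $\alpha_\xi<\rho$, larger than all the $\alpha_\eta$ chosen so far, and $r_\xi\in D^i_{\alpha_\xi}$, such that
\[ q_\xi\le r_\xi\quad\text{and}\quad r_\xi\rest A_\xi=\fr_\kappa(q_\xi\rest A_\xi)[a]. \]
If we find them, we apply (1.8)(c) to $r_\xi[q_\xi\rest A_\xi]$ to get $\q_{\xi+1}$. Otherwise $\q_{\xi+1}=\q_\xi$. At the end, let $q=q_\kappa[\fr_\kappa(q_\kappa\rest A)]$, and let $\gamma<\rho$ exceed all the $\alpha_\xi$. By (1.8)(b) and (1.4)(d), $q$ agrees with $p$ on $B$.

Suppose $q\le r\in D^i_\alpha$ and $\alpha\ge\gamma$. By (1.4)(d), $r\rest A=(q\rest A)[a]$ for some $\kappa$-patch $a$, and then $q[a]\le r$. Take any of the $\kappa$ stages $\xi$ at which $(a,i)$ was considered. Since $q_\kappa$ and $q_\xi$ agree on $A_\xi$, the pair $(\alpha,r)$ shows that the search succeeded. Now $r_\xi$ and $q[a]$ agree on $A_\xi$, and off $A_\xi$ we have $r_\xi\le q_{\xi+1}\le q[a]$. So $r_\xi\le q[a]$, and $q[a]\in D^i_{\alpha_\xi}$.
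\end{proof}

Given open sets $D^i$ $(i<\kappa)$, we may take $D^i_\alpha=D^i$ for all $\alpha<\kappa^+$. We then say that $(q,A)$ \emph{reduces} the $D^i$: whenever $q\le r\in D^i$, there is a $\kappa$-patch $a$ for $q\rest A$ with $q[a]\le r$ and $q[a]\in D^i$.

\head{(1.10) Lemma.} \emph{Let $\chi\ge\lambda$ be any cardinal, and let $(D_\alpha:\alpha<\chi^+)\in V$ be a sequence of open subsets of $\Q(W)$. If a generic $G$ meets $D_\alpha$ for unboundedly many $\alpha$, then a single member of $G$ belongs to at least $\chi$ many $D_\alpha$.}

\begin{proof}
It suffices to find, above any $p$, a condition $q$ and $\gamma<\chi^+$ such that every $r\ge q$ which belongs to some $D_\alpha$ with $\alpha\ge\gamma$ belongs to at least $\chi$ many $D_\alpha$. For regular $\chi$, this is given by (1.9).

Let $\chi$ be singular. Put $\kappa=\max(\lambda,\cf\chi)$, and choose regular $\chi_j>\kappa$ $(j<\cf\chi)$ cofinal in $\chi$. We build increasing $\kappa$-frames $\q_j$ $(j\le\cf\chi)$ with $q_0=p$, using (1.8)(d) at limits. Given $\q_j$, apply (1.9) with $\chi_j,\chi^+,q_j,A(\q_j)$ in place of $\kappa,\rho,p,B$. This gives an ordinal $\gamma_j$ and an extension of $q_j$ which agrees with $q_j$ on $A(\q_j)$. By (1.8)(c), choose $\q_{j+1}$ with $q_{j+1}$ above this extension. Let $q=q_{\cf\chi}$ and $\gamma=\sup_j\gamma_j$. If $q\le r\in D_\alpha$ and $\alpha\ge\gamma$, then for every $j$, $r$ belongs to at least $\chi_j$ of the sets.
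\end{proof}

\head{(1.11) Proposition.} \emph{Every $\Q(W)$ is $\lambda$-complete and preserves cofinalities. The forcing $\Q(\mu)$ forces \textup{(a)}, \textup{(b)} and \textup{(d)} of the Theorem. If $\mu$ is regular, it has a condition with exactly $\mu$ extensions.}

\begin{proof}
Completeness is (1.5)(a). Given a name for a function from $\kappa\in R$ to the ordinals, reduce the sets of conditions deciding its values. By (1.4)(e), the resulting $q$ forces the range into a set in $V$ of power $\le\kappa$. This covering property and $\lambda$-completeness give the preservation of cofinalities.

Let $G\se\Q(\mu)$ be generic. Extending $f^p$ at finitely many points always extends $p$. So the functions $\bigcup_{p\in G}f^p(x)$, for $x<\mu$, are distinct members of ${}^\lambda2$.

Conversely, let $\dot z$ name a subset $z$ of $\lambda$. Take $q\in G$ and $A\in I^q_\lambda$ reducing the sets $\{r:r\Vdash i\in\dot z\}$, $i<\lambda$. Let $H_i$ be the set of $\lambda$-patches $a$ for $q\rest A$ such that $q[a]\Vdash i\in\dot z$. Then $i\in z$ iff some member of $H_i$ is below a member of $G$. Each $H_i$ has power $\le\lambda$, so there are at most $\mu^\lambda=\mu$ possibilities for $(H_i:i<\lambda)$. This proves (a).

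For (b), let $\dot X$ name a set of ordinals of power $\chi^+$. Cover it by a set $\{x_\alpha:\alpha<\chi^+\}\in V$, enumerated without repetition, and apply (1.10) to $D_\alpha=\{r:r\Vdash x_\alpha\in\dot X\}$.

We prove (d) by induction on $n\ge1$, with the addition that $Y_j\in V$ for $j<n$. The case $n=1$ is trivial. Given a coloring in dimension $n+1$, apply the induction hypothesis for each value $\beta<\chi_{n+1}^+$ of the last variable. By (b), shrink the last factor obtained to a set in $V$ of power $\chi_n$. By GCH in $V$, there are at most $\chi_n^+$ possibilities for the resulting product and its color. So one of them occurs for $\chi_{n+1}^+$ many $\beta$.

Finally, if $\mu$ is regular and $p\in\Q(\mu)$, then $\fr_\mu(p)$ has $\mu$ extensions in $\Q(\mu)$, by (1.4)(d) and (e).
\end{proof}

\section*{\S2. The partition relations}

It remains to prove (c). Fix $n,\sigma,\chi$ as in (B). For an ordinal $y$, let $b(y)$, the \emph{block} of $y$, be the $k<\sigma$ such that $y=\sigma\cdot\zeta+k$ for some $\zeta$. A \emph{pattern} is an increasing $n$-tuple from $\sigma$. For $1\le m\le n$, an \emph{index of dimension $m$} is a sequence
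\[ u=(y_1,\dots,y_m;k_{m+1},\dots,k_n) \]
such that $y_1<\dots<y_m$ and $(b(y_1),\dots,b(y_m),k_{m+1},\dots,k_n)$ is a pattern. We call this the pattern of $u$, and we call the $y_s$ the \emph{points} of $u$.

An index stands for an $n$-tuple whose last $n-m$ points have not yet been chosen. In the next definition, the coordinates in $Z_k$ hold what is demanded of the future points of block $k$. When such a point $y$ is chosen, $\pi_y$ copies these demands onto fresh coordinates.

\subsection*{(2.1) Systems}

Let $1\le m\le n$ and $\chi<\kappa\le\rho$. An \emph{$(m,\rho,\kappa)$-system} consists of the following.
\begin{itemize}
\item[(1)] A condition $p$ whose domain $W$ has power $\le\rho$. We write $P$ for the set of $\kappa$-patches for $p$.
\item[(2)] Pairwise disjoint sets $Z_k\se W$, for $k<\sigma$.
\item[(3)] Sets $D(u,i)\se P$, for $i<\chi$ and $u$ an index of dimension $m$ with points $y_1<\dots<y_m<\rho$. We require that $\bigcup_iD(u,i)$ is predense in $P$, and that the domains of its members are disjoint from $Z_k$ for all $k\le b(y_m)$.
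\item[(4)] A $\se$-increasing sequence $(W_y:y<\rho)$ of sets of power $<\rho$ with union $W$, and injections $\pi_y:W_y\to W$. We require that $\pi_y$ is the identity off $Z_{b(y)}$, that it maps $W_y\cap Z_{b(y)}$ into $W\sm W_y$, and that $\pi_y(p\rest W_y)=p\rest\pi_y[W_y]$.
\item[(5)] A function $F:P\times{}^{<\omega}\rho\to\rho$.
\end{itemize}
For $d\in P$, we say that $\pi_y(d)$ is \emph{defined} if $\dom d\se W_y$. It then belongs to $P$. A \emph{solution} of the system consists of the following.
\begin{itemize}
\item[(6)] Sets $Y_k\se\{y<\rho:b(y)=k\}$ of power $\chi$, for $k<\sigma$, with $Y_j<Y_k$ for $j<k$.
\item[(7)] For each index $u$ of dimension $m$ with points in $\bigcup_kY_k$, a patch $d_u\in D(u,i)$, where the color $i$ depends only on the pattern of $u$.
\item[(8)] A patch $q\in P$ with the following property. Let $u$ be as in (7), say $u=(y_1,\dots,y_m;k_{m+1},\dots,k_n)$, and let $y_s\in Y_{k_s}$ for $m<s\le n$. Then the patches
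\[ d^m=d_u,\qquad d^s=\pi_{y_s}(d^{s-1})\quad(m<s\le n) \]
are all defined, $d^n\le q$, and $y_{s+1}>F(d_u,y_1,\dots,y_s)$ for $m\le s<n$.
\end{itemize}

\head{Lemma.} \emph{For $1\le m\le n$, every $(m,\chi^{+m},\chi^{+m})$-system has a solution.}
\medskip

This follows by induction on $m$ from the next three Propositions, taking $\kappa=\chi^{+(m-1)}$ in the first two. All of these statements concern $V$.

\subsection*{(2.2) Shrinking the patches}

\head{Proposition.} \emph{Let $\kappa>\chi$. If every $(m,\kappa^+,\kappa)$-system has a solution, then so does every $(m,\kappa^+,\kappa^+)$-system.}

\begin{proof}
Let $\rho=\kappa^+$, and fix an $(m,\rho,\rho)$-system. Call a subset of $W$ \emph{closed} if it is a union of classes of a fixed join of relations presenting the $I^p_\nu$, $\nu\le\kappa$. Every subset of $W$ of power $\le\kappa$ has a closure of power $\le\kappa$.

We choose $v_\xi\in P$ $(\xi<\rho)$ with pairwise disjoint closed domains, and an increasing, block preserving map $\xi\mapsto y(\xi)$ from $\rho$ to $\rho$. For an index $u$, let $y(u)$ be the result of applying this map to its points. Write $t_\xi=\bigoplus_{\eta<\xi}v_\eta$ and $A_\xi=\dom t_\xi$. By (1.4)(b) and (c), $t_\xi\in P$. List all pairs $(u,a)$, where $u$ is an index of dimension $m$ with points below $\rho$ and $a$ is a condition with domain in $[W]^{<\kappa}$, in order type $\rho$, each cofinally often.

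\emph{Stage $2\xi$.} Let $k=b(\xi)$. Choose $y(\xi)$ in block $k$, above the earlier values, with $A_{2\xi}\se W_{y(\xi)}$. The patch $e=\pi_{y(\xi)}(t_{2\xi}\rest Z_k)$ has domain disjoint from $A_{2\xi}$. Let $v_{2\xi}=(p\rest B)[e]$, where $B$ is the closure of $\dom e$.

\emph{Stage $2\xi+1$.} Let $(u,a)$ be the $\xi$th pair, and let $t=t_{2\xi+1}$. Suppose that the points of $u$ are $\le\xi$ and that $a$ is a $\kappa$-patch for $t$. Choose $d\in\bigcup_iD(y(u),i)$ and $w\in P$, with closed domain, such that $w$ extends both $d$ and $\fr_\kappa(t)[a]$. Let $v_{2\xi+1}=w\rest(W\sm\dom t)$. If the supposition fails, let $v_{2\xi+1}$ be empty.

We now define an $(m,\rho,\kappa)$-system. Let $p^*=\bigoplus_{\xi<\rho}v_\xi$, with domain $W^*$, and let $P^*$ be the set of its $\kappa$-patches. Put
\[ Z_k^*=Z_k\cap W^*,\qquad W^*_\xi=A_{2\xi},\qquad \pi^*_\xi=\pi_{y(\xi)}\rest W^*_\xi. \]
The even stages ensure (4). For $a\in P^*$ and $\dom a\se S\in[W^*]^{\le\kappa}$, put
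\[ a\langle S\rangle=\fr_\kappa(p^*\rest S)[a]. \]
This belongs to $P$, since $S\se A_\xi$ for some $\xi$. Say that $a$ \emph{represents} $d\in P$ if $\dom a\se\dom d\se W^*$ and $d\le a\langle\dom d\rangle$. Since $\pi^*_\xi$ preserves $p^*$, we have:
\begin{itemize}
\item[$(\diamond)$] If $a$ represents $d$ and $\dom d\se W^*_\xi$, then $\pi^*_\xi(a)$ represents $\pi_{y(\xi)}(d)$.
\end{itemize}

Let $D^*(u,i)$ be the set of $a\in P^*$ which represent some member of $D(y(u),i)$, and choose such a member $d(u,i,a)$. The requirement on domains in (3) is inherited. For predensity, fix $u$ and $a\in P^*$. The pair $(u,a)$ was treated at some odd stage, giving $t,d,w$. By (1.4)(d), $w\rest\dom t=\fr_\kappa(t)[a']$ for some $a'\in P^*$, and we may take $a'\ge a$. Then $w\le a'\langle\dom w\rangle$. So $a'\rest\dom d$ represents $d$, and it is compatible with $a$.

It remains to define $F^*(a,\xi_1,\dots,\xi_s)$, for $m\le s<n$; other values are irrelevant. There are at most $\chi$ pairs $(u,i)$ such that $u$ has points $\xi_1,\dots,\xi_m$ and $a\in D^*(u,i)$. For each of them, let $d=d(u,i,a)$ and $d^s=\pi_{y(\xi_s)}\cdots\pi_{y(\xi_{m+1})}(d)$. Choose the value of $F^*$ so that, whenever $d^s$ is defined and has domain in $W^*$, every larger $\xi$ satisfies
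\[ \dom d^s\se W^*_\xi\quad\text{and}\quad y(\xi)>F(d,y(\xi_1),\dots,y(\xi_s)). \]

Take a solution $Y^*_k,a_u,q^*$ of the new system. Let $Y_k=\{y(\xi):\xi\in Y^*_k\}$. Let $d_{y(u)}=d(u,i,a_u)$, where $i$ is the color of the pattern of $u$. Consider the patches $a^s$ and $d^s$ arising in (8) from $a_u$ and $d_{y(u)}$, along corresponding points. By $(\diamond)$ and the choice of $F^*$, induction on $s$ shows that $d^s$ is defined, that $a^s$ represents it, and that the inequalities involving $F$ hold.

There are at most $\chi$ patches $d^n$. Let $S$ be the union of their domains and $\dom q^*$, and put $q=q^*\langle S\rangle\in P$. Since $a^n\le q^*$, we get $d^n\le a^n\langle\dom d^n\rangle\le q$. So we have a solution of the given system.
\end{proof}

\subsection*{(2.3) Lowering the dimension}

\head{Proposition.} \emph{Let $\kappa>\chi$ and $m\ge2$. If every $(m-1,\kappa,\kappa)$-system has a solution, then so does every $(m,\kappa^+,\kappa)$-system.}

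\begin{proof}
Let $\rho=\kappa^+$, and fix an $(m,\rho,\kappa)$-system. For a large regular $\Theta$, take $M\prec H(\Theta)$ of power $\kappa$ which contains the system, includes $\kappa+1$, and is closed under sequences of length $<\kappa$. By (1.4)(e), every condition whose domain is a subset of $M$ of power $<\kappa$ belongs to $M$. The ordinal $M\cap\rho$ has cofinality $\kappa$; let $(\gamma_\xi:\xi<\kappa)$ be increasing and cofinal in it. Put $U=W\cap M$.

For each $j<\sigma$, choose $\delta_j\in\rho\sm M$ in block $j$. By elementarity, $U\se W_{\delta_j}$. Take a second model $M^+$ with the same properties as $M$, such that $M\cup\{\delta_j:j<\sigma\}\se M^+$. Put $N=W\cap M^+$.

\emph{The new coordinates.} Each block receives its own copy of the coordinates in $N\sm U$. By (4), $\pi_{\delta_j}$ maps $U$ into $N\sm(U\cap Z_j)$. So we can choose pairwise disjoint sets $T_j\se M\sm W$ and bijections
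\[ g_j:U\cup T_j\to N\sm(U\cap Z_j)\quad\text{extending }\pi_{\delta_j}\rest U. \]
Let $W'=U\cup\bigcup_jT_j$ and $Z'_j=(U\cap Z_j)\cup T_j$, and let
\[ p'=(p\rest U)\oplus\bigoplus_{j<\sigma}g_j^{-1}(p\rest g_j[T_j]). \]
Then $g_j$ carries $p'\rest(U\cup T_j)$ to the restriction of $p$ to the range of $g_j$. It is the identity off $Z'_j$, and it maps $Z'_j$ outside $M$. Let $P'$ be the set of $\kappa$-patches for $p'$. Write $W'$ as an increasing union of sets $W'_\xi$ $(\xi<\kappa)$ of power $<\kappa$.

\emph{The new points.} A \emph{fact} is a tuple $(\bar y,j,\bar k,i,d')$, where $\bar y$ is an $(m-1)$-tuple from $M\cap\rho$, $(\bar y,\delta_j;\bar k)$ is an index, $d'\in P'$, $\dom d'\se U\cup T_j$, and
\[ g_j(d')\in D((\bar y,\delta_j;\bar k),i). \]
There are at most $\kappa$ facts, and each belongs to $M$. List them in order type at most $\kappa$. We choose $\beta_\xi\in M\cap\rho$ and $\pi'_\xi$ by recursion on $\xi<\kappa$. Let $j=b(\xi)$ and $B=W'_\xi\cap(U\cup T_j)$. The pair $(\beta,g)=(\delta_j,g_j\rest B)$ has the following properties.
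\begin{itemize}
\item[$(\alpha)$] $\beta<\rho$ is in block $j$, and exceeds $\gamma_\xi$ and all $\beta_\eta$, $\eta<\xi$.
\item[$(\beta)$] $g:B\to W$ is injective, $g(p'\rest B)=p\rest g[B]$, and $g[B\cap Z'_j]\cap W'_\xi=\emptyset$.
\item[$(\gamma)$] $B\cap W\se W_\beta$, and $g$ agrees with $\pi_\beta$ on $B\cap W$.
\item[$(\delta)$] If $(\bar y,j,\bar k,i,d')$ is among the first $\xi$ facts and $\dom d'\se B$, then $(\bar y,\beta;\bar k)$ is an index and $g(d')\in D((\bar y,\beta;\bar k),i)$.
\end{itemize}
The parameters here are the given system, some ordinals in $M$, the condition $p'\rest B$, and some subsets of $M$ of power $<\kappa$. They all lie in $M$. So some pair $(\beta_\xi,g)\in M$ has the same properties, and the range of this $g$ is included in $U$. Let $\pi'_\xi$ be $g$ extended by the identity on $W'_\xi\sm B$. Since $W'_\xi\sm B$ is disjoint from $W$, and $p'$ agrees with $p$ on $U$, clause (4) holds for the $\pi'_\xi$.

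\emph{The new sets $D'$.} For an index $u'=(\xi_1,\dots,\xi_{m-1};j,\bar k)$ with points below $\kappa$, put $\bar y=(\beta_{\xi_1},\dots,\beta_{\xi_{m-1}})$. Let $D'(u',i)$ be the set of $d'$ such that $(\bar y,j,\bar k,i,d')$ is a fact. If $k\le b(\xi_{m-1})$, then $k<j$. So $\dom d'$ misses $T_k$. It also misses $U\cap Z_k$, because $g_j$ is the identity there and $\dom g_j(d')$ misses $Z_k$.

For predensity, let $a'\in P'$. The patch $a=g_j(a'\rest(U\cup T_j))$ belongs to $P\cap M^+$. So there are $i$ and $d\in D((\bar y,\delta_j;\bar k),i)\cap M^+$ such that $d$ is compatible with $a$. By (3), $\dom d\se N\sm Z_j$, which is included in the range of $g_j$. Thus $g_j^{-1}(d)\in D'(u',i)$, and it is compatible with $a'$ by (1.4)(c).

\emph{The new function $F'$.} Let $F'(d',\xi_1,\dots,\xi_{m-1})$ exceed the positions in our list of all facts with first entry $(\beta_{\xi_1},\dots,\beta_{\xi_{m-1}})$ and last entry $d'$. There are at most $\chi$ such facts. Now let $m\le s<n$, and suppose that $d=\pi'_{\xi_m}(d')$ is defined and has domain in $U$. Then $F(d,\beta_{\xi_1},\dots,\beta_{\xi_s})\in M$. Let $F'(d',\xi_1,\dots,\xi_s)$ be a $\xi$ such that $\gamma_\xi$ exceeds this ordinal. Other values are irrelevant.

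We have defined an $(m-1,\kappa,\kappa)$-system. Take a solution $Y'_k,d'_{u'},q'$. Let $Y_k=\{\beta_\xi:\xi\in Y'_k\}$ and $q=q'\rest U$. For an index $u=(\beta_{\xi_1},\dots,\beta_{\xi_m};\bar k)$ with points in $\bigcup_kY_k$, put
\[ u'=(\xi_1,\dots,\xi_{m-1};b(\xi_m),\bar k),\qquad d_u=\pi'_{\xi_m}(d'_{u'}). \]
The patch $d_u$ is defined, by (8) for the new system. The indices $u$ and $u'$ have the same pattern, with color $i$, say. By the choice of $F'$ and $(\delta)$, $d_u\in D(u,i)$, and its domain lies in $U$. By $(\gamma)$, if a patch has domain in $U$ and $\pi'_\xi$ is defined on it, then $\pi_{\beta_\xi}$ is defined on it and gives the same result, again with domain in $U$. So the patches $d^s$ $(s\ge m)$ of (8) are the same in the two systems, and $d^n\le q'\rest U=q$. The inequalities involving $F$ follow from $(\alpha)$ and the choice of $F'$.
\end{proof}

\subsection*{(2.4) Dimension one}

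\head{Proposition.} \emph{Every $(1,\chi^+,\chi^+)$-system has a solution.}

\begin{proof}
Let $\rho=\chi^+$, and work in $\Q(W)$ above $q_0=\fr_\rho(p)$. By (1.4)(d), the conditions there are the $q_0[a]$ with $a\in P$. Hence, for each $u$, those which extend a member of $\bigcup_iD(u,i)$ are dense.

By recursion on $k\le\sigma$ we choose increasing conditions $q_k$, and increasing sets $\Delta_k\se P$ of power $\le\chi$ all of whose members are $\le q_k$. In passing from $k$ to $k+1$ we also choose $Y_k$, and the $d_u$ for the indices $u$ whose point is in $Y_k$. Start with $\Delta_0=\emptyset$. At limits, take an upper bound of the conditions and the union of the sets.

Given $q_k$ and $\Delta_k$, let $S$ be the union of the domains of the members of $\Delta_k$, and let $e=q_k\rest(S\cap Z_k)\in P$. Choose $\gamma<\rho$ such that $S\se W_\gamma$, $\gamma$ is above the earlier $Y_j$, and $\gamma>F(d,\bar y)$ for all $d\in\Delta_k$ and all finite sequences $\bar y$ from $\bigcup_{j<k}Y_j$.

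Let $\iota$ range over the functions from the set of patterns beginning with $k$ to $\chi$. Since $\chi^\sigma=\chi$, there are at most $\chi$ of them. For $y\ge\gamma$ in block $k$, let $O_{y,\iota}$ be the open set of all $w\ge q_k$ such that:
\begin{itemize}
\item[(i)] $\pi_y(e)\le w$;
\item[(ii)] for every pattern $(k,\bar k)$, $w$ extends a member of $D((y;\bar k),\iota(k,\bar k))$.
\end{itemize}
Any $w\ge q_k$ has an extension in $\bigcup_\iota O_{y,\iota}$ for every large enough $y$ in block $k$. Indeed, write $w=q_0[a]$ and suppose $\dom a\se W_y$. By (4), $\pi_y(e)$ is a patch for $p$ whose domain misses $\dom a$. So $w[\pi_y(e)]$ extends $w$ and satisfies (i). We then obtain (ii), for some $\iota$, by meeting fewer than $\lambda$ dense open sets.

A generic containing $q_k$ therefore meets $\bigcup_\iota O_{y,\iota}$ for unboundedly many $y$. As $\chi^+$ is preserved, one $\iota$ works for unboundedly many $y$. By (1.10), there are thus, in $V$, a function $\iota$, a condition $q_{k+1}$, and a set $Y_k$ of power $\chi$ such that $q_{k+1}\in O_{y,\iota}$ for all $y\in Y_k$.

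For $u=(y;\bar k)$ with $y\in Y_k$, choose $d_u\le q_{k+1}$ as in (ii). Let $\Delta_{k+1}$ consist of $\Delta_k$, these $d_u$, and all $\pi_y(d)$ with $y\in Y_k$ and $d\in\Delta_k$. The last patches are below $q_{k+1}$, because $\pi_y(d)$ is the sum of $d\rest(W\sm Z_k)\le q_k$ and $\pi_y(d\rest Z_k)\le\pi_y(e)$.

At the end, every patch $d^s$ in (8) is defined and lies in $\Delta_\sigma$. The inequalities involving $F$ hold by the choice of the ordinals $\gamma$. Let $q$ be the restriction of $q_\sigma$ to the union of the domains of the members of $\Delta_\sigma$. Then $q\in P$, and we have a solution.
\end{proof}

This proves the Lemma of (2.1).

\subsection*{(2.5) Completing the proof}

Let $\rho=\chi^{+n}$, and identify $X_k$ with $\{y<\rho:b(y)=k\}$. Let $p_0\in\Q(\mu)$ force that $\dot c$ is a coloring as in Remark 1. By (1.9), choose $p_1\ge p_0$ and $A\in I^{p_1}_\rho$ which reduce the $\rho$ many sets $\{w:w\Vdash\dot c(u)=i\}$. Here $i<\chi$, and $u$ ranges over the indices of dimension $n$ with points below $\rho$.

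Define an $(n,\rho,\rho)$-system as follows. Let $p=p_1\rest A$, and let
\[ D(u,i)=\{a\in P:p_1[a]\Vdash\dot c(u)=i\}. \]
Let every $Z_k$ be empty and every $\pi_y$ be the identity, with $W_y$ and $F$ arbitrary subject to (4) and (5). To check predensity, let $a_0\in P$, and extend $p_1[a_0]$ to a condition $w$ deciding $\dot c(u)$. Reduction gives $a\in\bigcup_iD(u,i)$ with $a\le w$. So $a$ is compatible with $a_0$.

Take a solution $Y_k,d_u,q$. Since $Y_j<Y_k$ for $j<k$, every member $u$ of a product $Y_{k_1}\times\dots\times Y_{k_n}$ with $k_1<\dots<k_n$ is an index, and $p_1[d_u]\le p_1[q]$. So $p_1[q]$ forces that $\dot c$ is constant on each such product. As $p_0$ was arbitrary, (c) holds. Together with (1.11), this proves the Theorem. \qed

\subsection*{(2.6) The remaining cases}

We now justify Remarks 2 and 3. The first two items below are theorems of ZFC. The first is classical, in the tradition of Sierpi\'nski and Kuratowski, and we include its short proof.

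\head{Proposition.} \emph{Let $2\le n<\omega$ and $n\le\sigma$.
\begin{itemize}
\item[(a)] If $\chi$ is infinite and $\tau<\chi^{+n}$, then $((\tau)_\sigma)\not\to((2)_\sigma)^{((1)_n)}_\chi$.
\item[(b)] If $\sigma$ is infinite and $\tau\le2^\sigma$, then $((\tau)_\sigma)\not\to((2)_\sigma)^{((1)_n)}_2$.
\item[(c)] Let $\Q_K$ be the forcing of \cite[(1.4)]{608}. If $\kappa_2\in K$ and $\lambda<\tau<\kappa_2<\mu$, then some condition of $\Q_K$ forces $((\tau)_\sigma)\not\to((\lambda^+)_\sigma)^{((1)_n)}_2$.
\end{itemize}}

\begin{proof}
For (a), we show by induction on $n\ge1$ that if $|X|\le\chi^{+(n-1)}$, then $X^n$ has a coloring with $\chi$ colors which is not constant on any product of two-element sets. For $n=1$, use an injection. For the induction step, fix such a coloring $c_\beta$ of $(\beta+1)^n$ for each $\beta<\chi^{+n}$. Given an $(n+1)$-tuple from $\chi^{+n}$, let $\beta$ be its largest entry and $j$ the first place where $\beta$ occurs. Color the tuple by $j$ together with the value of $c_\beta$ on the other entries. In a homogeneous product $j$ is constant. Fixing $\beta$ in the $j$th factor then gives a homogeneous product for $c_\beta$, a contradiction.

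For (b), choose distinct functions $h_x:\sigma\sm\{0\}\to2$ for $x\in X_0$. If a tuple has first point $x\in X_0$ and second point in $X_k$, give it the color $h_x(k)$. Color the other tuples arbitrarily. If the $Y_k$ are homogeneous, then $h_x=h_{x'}$ for all $x,x'\in Y_0$. So $|Y_0|\le1$.

For (c), we recall the definition of $\Q_K$. For $\kappa\in K$, cut $\mu$ into consecutive intervals of length $\kappa$. Let $\theta_\kappa$ be the least regular cardinal which is at least $\lambda$ and at least every member of $K\cap\kappa$. A condition is a partial function from $\mu$ to $2$ with fewer than $\theta_\kappa$ points in each $\kappa$-interval. An extension may add points to fewer than $\theta_\kappa$ of the $\kappa$-intervals which the condition already meets. Both requirements apply to all $\kappa\in K$, and $\lambda\in K$.

Let $p$ have domain $\{\kappa_2\cdot\xi:\xi<\tau\}$. It is a condition, since it has at most one point in each $\kappa$-interval for $\kappa\le\kappa_2$, and $\theta_\kappa>\tau$ for $\kappa>\kappa_2$. Let $X=\{\kappa_2\cdot\xi+1:\xi<\tau\}$. The points of $X$ lie in distinct $\lambda$-intervals, all met by $p$. So an extension of $p$ is defined at fewer than $\lambda$ points of $X$. Adding or deleting fewer than $\lambda$ points of $X$ affects none of the bounds in the definition. Hence, above $p$, the map $q\mapsto(q\rest(\mu\sm X),q\rest X)$ is an isomorphism of $\Q_K$ with a product $\Q'\times\operatorname{Add}(\lambda,\tau)$.

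The extension therefore has the form $V'[g]$, where $g:\tau\times\tau\to2$ is generic over $V'$ for conditions of size $<\lambda$. Since $\Q_K$ is $\lambda$-complete, $\lambda^{<\lambda}=\lambda$ in $V'$. By the $\lambda^+$-chain condition, any $Y\se\tau$ of power $\lambda$ lies in $V'[g\rest(\tau\times J)]$ for some $J\in V'$ of power $\le\lambda$. By genericity, $g$ is not constant on $Y\times\{\beta\}$ for any $\beta\notin J$. So $g$ is not constant on any product of two sets of power $\lambda^+$. Coloring each $n$-tuple by applying $g$ to its first two points proves (c).
\end{proof}

\end{document}
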